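\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{example}[prop]{Example}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\e}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\card}{\operatorname{card}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Harmonic polynomials and uniform quotient mappings]
{On harmonic polynomials and level sets of uniform quotient mappings
from $\R^d$ to $\R$}
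\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Randrianantoanina described the level sets of co-Lipschitz uniformly
continuous mappings from $\R^2$ to $\R$. We describe the mappings themselves,
and we find the exact range of moduli in which her theorem is valid.

Let $\om$ be a convex modulus of co-uniform continuity and $\Om$ a concave
modulus of continuity. We prove that $\int_0^1 \frac{r}{\om(r)}\,d\Om(r)$ is
finite if and only if every $f:\R^2\to\R$ with these moduli at small distances
has the form $\re P\circ h$, with $P$ a complex polynomial and $h$ a
homeomorphism of the plane. The same condition is equivalent to local
connectedness of the level sets of all such mappings from $\R^d$ to $\R$, for
all $d$. In particular, real-valued Lipschitz quotient mappings on $\R^d$ have
locally connected level sets, which answers a question of Randrianantoanina.

Without any condition on the moduli, we show that for every uniform quotient
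mapping from $\R^2$ to $\R$ there is a number $n$ such that all but at most
$n-1$ of its level sets have exactly $n$ components.
\end{abstract}

\maketitle

\section{Introduction}

Let $d\ge2$. A mapping $f:\R^d\to\R$ is a {\it uniform quotient mapping} if,
for some positive functions $\om$ and $\Om$ with $\Om(r)\to0$ as $r\to0$, the
open Euclidean balls satisfy
\begin{equation}\label{uq}
B(f(x),\om(r))\subset f(B(x,r))\subset B(f(x),\Om(r))
\end{equation}
whenever $x\in\R^d$ and $r>0$. It is {\it co-Lipschitz} if $\om$ can be taken
linear, and a {\it Lipschitz quotient mapping} if both moduli can. These
notions, which make sense for arbitrary metric spaces, were first studied
systematically in \cite{BJLPS}.

Johnson, Lindenstrauss, Preiss and Schechtman \cite{JLPS} proved that a
co-Lipschitz uniformly continuous mapping of the plane to itself is a complex
polynomial composed with a homeomorphism. For Lipschitz quotient mappings from
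$\R^2$ to $\R$ they bounded the number of components of a level set, and they
asked whether this number is the same for all but finitely many levels.
Randrianantoanina \cite{R} extended the bound to uniform quotient mappings on
$\R^d$, and answered the question by the following theorem. We write $\#c(E)$
for the number of components of $E$.

\begin{theorem}\cite[Theorem~5.1]{R}\label{old}
Let $f:\R^2\to\R$ be co-Lipschitz and uniformly continuous. There are a number
$n$, bounded in terms of the moduli, and a set $T_f\subset\R$ of at most $n-1$
points, with these properties.
\begin{itemize}
\item[(a)] Each level set has $2n$ ends. The distance between the parts of two
different ends lying outside $B(0,R)$ tends to infinity with $R$.
\item[(b)] If $t\notin T_f$, then $f^{-1}(t)$ consists of $n$ disjoint
topological lines, each of which cuts the plane in two, and
$\#c(\R^2\setminus f^{-1}(t))=n+1$.
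\item[(c)] If $t\in T_f$, then $f^{-1}(t)$ has fewer than $n$ components, each
of them a finite tree with rays attached, and
$\#c(\R^2\setminus f^{-1}(t))=2n+1-\#c(f^{-1}(t))$.
\end{itemize}
\end{theorem}

Maleva \cite{M} then found the sharp bound for $n$ in this class of mappings.
The proof of Theorem~\ref{old} rests on local connectedness of the level sets.
This is obtained in \cite{R} by a planar argument, and is shown there to fail
for a Lipschitz mapping with $\om(r)$ of order $r^3$. Three questions remain.
\begin{itemize}
\item[(Q1)] Is there a normal form for $f$ itself, as there is for mappings of
the plane to itself?
\item[(Q2)] For which moduli is Theorem~\ref{old} true, and how much of it is
true for all moduli?
\item[(Q3)] Are the level sets of co-Lipschitz uniformly continuous mappings,
or at least of Lipschitz quotient mappings, from $\R^d$ to $\R$ locally
connected when $d\ge3$?
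\end{itemize}
Question (Q3) is posed in \cite[Sections~1 and~3]{R}. We answer all three.

Call a pair $(\om,\Om)$ {\it admissible} if both functions are increasing
homeomorphisms of $[0,\infty)$, $\om$ is convex and $\Om$ is concave. Say that
$f$ is {\it of type $(\om,\Om)$} if there is $r_0>0$ such that \eqref{uq} holds
for all $x$ and all $r\le r_0$. Such an $f$ is a uniform quotient mapping.
Conversely, passing to a convex minorant and a concave majorant of the moduli
shows that every uniform quotient mapping is of some admissible type. The
decisive condition is
\begin{equation}\label{O}
\int_0^1\frac{r}{\om(r)}\,d\Om(r)<\infty .
\end{equation}
It holds for every $\Om$ when $\om$ is linear. For $\om(r)=cr^q$ and
$\Om(r)=Cr^p$ it says that $q<1+p$, a relation which also occurs in
\cite{JLPS} for mappings of the plane to itself.

Our main result (Theorem~\ref{main}) is that under \eqref{O} every
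$f:\R^2\to\R$ of type $(\om,\Om)$ can be written as
$$
f=\re P\circ h,
$$
where $P$ is a complex polynomial and $h:\R^2\to\C$ is a homeomorphism. This
implies (a)--(c) above, with $n=\deg P$ and with $T_f$ the set of real parts of
the critical values of $P$. Unlike Theorem~\ref{old}, it also tells how
different level sets fit together. As far as we know it is new even for
Lipschitz quotient mappings. Neither the conclusion nor the hypothesis can be
improved. Every nonconstant $P$ occurs (Corollary~\ref{classif}), and for
{\it every} admissible pair violating \eqref{O} there is a mapping of that type
for which the conclusion of Theorem~\ref{old} is false (Example~\ref{ex1}).

In Section~\ref{sec-lc} we prove that \eqref{O} makes all level sets locally
connected, in every dimension (Theorem~\ref{lc}). So the answer to (Q3) is yes.
For $d\ge3$ condition \eqref{O} is necessary here too (Example~\ref{ex2}). For
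$d=2$ we show that the exponent $q=1+p$ already allows level sets which are not
locally connected (Example~\ref{ex3}). We do not know the exact condition for
local connectedness in the plane beyond the scale of powers, and we do not
consider mappings into $\R^k$ with $k\ge2$.

The count of components in Theorem~\ref{old}(b) turns out to need no hypothesis
at all. In Sections~\ref{sec-d} and~\ref{sec-plane} we prove it for every
uniform quotient mapping from $\R^2$ to $\R$, together with the estimate
$\card T_f\le n-1$ and Maleva's bound for $n$ (Theorem~\ref{count}).

Our method is to study the sets $\{f>t\}$ and $\{f<t\}$ first, and the level
sets only afterwards. Condition \eqref{O} allows one to climb from any point of
$\{f>t\}$, at a definite rate, without leaving this set. From this we derive
the local structure of $f$. We then order each level set and use theorems of
Nachbin and Levin on closed orders to construct a function $v$ for which $f+iv$
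is open, discrete and proper.

\section{The number of components of level sets in $\R^d$ is piecewise
constant}\label{sec-d}

In this section $f:\R^d\to\R$ is any mapping satisfying \eqref{uq} for all
$r>0$. Since $f$ is open, every point of $f^{-1}(t)$ is a limit of points of
$\{f>t\}$ and of points of $\{f<t\}$. Since $-f$ has the same moduli, every
statement about $\{f>t\}$ has a mirror version for $\{f<t\}$. Let $\cU(t)$ and
$\cV(t)$ be the families of components of $\{f>t\}$ and $\{f<t\}$, and put
$$
a(t)=\card\cU(t),\qquad b(t)=\card\cV(t),\qquad
\sigma=\sup_{r,r'>0}\frac{\om(r)/r}{\Om(r')/r'}.
$$
The first two lemmas are variants of the estimates in
\cite[Proposition~5.1]{JLPS} and \cite{M}.

\begin{lemma}\label{ascent}
For every $x\in\R^d$ and $r>0$ there is an infinite polygonal path starting at
$x$, along which $f$ tends to $\infty$, and whose points $y$ satisfy
\begin{equation}\label{asc}
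f(y)\ge f(x)-\Om(r)+\frac{\om(r)}{r}\,|y-x| .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{uq} and compactness we can choose $x_0=x,x_1,x_2,\dots$ with
$|x_{j+1}-x_j|\le r$ and $f(x_{j+1})=f(x_j)+\om(r)$. If $y\in[x_j,x_{j+1}]$,
then $|y-x|\le(j+1)r$ and $f(y)\ge f(x)+(j+1)\om(r)-\Om(r)$.
\end{proof}

We call such a path an {\it $r$-ascent}, and its mirror version an
{\it $r$-descent}. Taking $r$ small, we see that $f$ is unbounded on each member
of $\cU(s)$. Hence for $s<t$ the map $\cU(t)\to\cU(s)$ given by inclusion is
onto. Thus $a$ is nondecreasing and, likewise, $b$ is nonincreasing.

\begin{lemma}\label{packing}
If $s\le t$, then $a(t)+b(s)$ is at most the largest number $M$ of unit vectors
in $\R^d$ with mutual distances at least $2\sigma$.
\end{lemma}

\begin{proof}
Take $N\ge2$ members of $\cU(t)\cup\cV(s)$ and fix $r,r'>0$. Each member
contains an $r$-ascent or an $r$-descent, started at a point where $|f|$ is
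large. So for large $R$ the $i$-th member contains a point $y_i$ with $|y_i|=R$
and $|f(y_i)|\ge R\om(r)/r-C$. Here and below the constants do not depend on
$R$. For $i\ne j$ the segment $[y_i,y_j]$ contains a point $z$ with
$s\le f(z)\le t$. Applying $|f(y)-f(z)|\le(1+|y-z|/r')\Om(r')$ to $y=y_i$ and
$y=y_j$ gives
$$
2R\,\frac{\om(r)}r-C'\le|y_i-y_j|\,\frac{\Om(r')}{r'} .
$$
Divide by $R$, let $R\to\infty$, and then take the supremum over $r,r'$. By
compactness of the sphere we obtain $N$ unit vectors as required.
\end{proof}

The next lemma is a form of the Phragm\'en--Brouwer theorem, which is used in
\cite{R} to count components in the whole space. We shall need it in balls as
well. Recall that a convex open set is unicoherent: if it is the union of two
relatively closed connected sets, then their intersection is connected
\cite{Kur}.

\begin{lemma}\label{PB}
Let $G\subset\R^d$ be convex and open, and let $U,V$ be different components of
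$G\setminus f^{-1}(t)$. There is a connected set $S\subset G\cap f^{-1}(t)$
which contains $G\cap\ov U\cap\ov V$ and separates $U$ from $V$ in $G$.
\end{lemma}

\begin{proof}
Take closures and boundaries in $G$. Let $W$ be the component of
$G\setminus\ov U$ containing $V$. The set $G\setminus W$ is the union of
$\ov U$ and the closures of the other components, each of which meets $\ov U$.
So it is connected, and by unicoherence so is
$S=\partial W=\ov W\cap(G\setminus W)$. This set separates $U$ from $V$, and
$\ov U\cap\ov V\subset S\subset\partial U\subset f^{-1}(t)$.
\end{proof}

From now on $T_f$ denotes the set of points at which $a$ or $b$ is not locally
constant. By Lemma~\ref{packing} and monotonicity, $\card T_f\le M-2$.

\begin{theorem}\label{tree}
Let $t\notin T_f$. Each component $K$ of $f^{-1}(t)$ meets the closure of
exactly one $U\in\cU(t)$ and of exactly one $V\in\cV(t)$. The graph $\Gamma_t$
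with vertex set $\cU(t)\cup\cV(t)$, in which each $K$ is an edge joining the
corresponding $U$ and $V$, is a tree. Consequently
$$\#c(f^{-1}(t))=a(t)+b(t)-1 .$$
Moreover, each $K$ separates $\R^d$ into exactly two components.
\end{theorem}

\begin{proof}
For small $\e>0$ the map $\cU(t)\to\cU(t-\e)$ is a bijection. As $K$ is a
connected subset of $\{f>t-\e\}$, it meets the closure of at most one member of
$\cU(t)$. As $\cU(t)$ is finite, every point of $K$ lies in such a closure. The
same applies to $\cV(t)$. So $K\subset\ov U\cap\ov V$ for unique $U$ and $V$.
By Lemma~\ref{PB}, $K=\ov U\cap\ov V$, and $K$ separates $U$ from $V$.

Thus $\Gamma_t$ is finite, and the closure of a vertex is its union with the
incident edges. Since $\R^d$ is connected, so is $\Gamma_t$. The union of the
vertices and edges of a connected subgraph is a connected subset of $\R^d$.
Hence deleting an edge $K$ disconnects $\Gamma_t$, and the two remaining
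subgraphs give the two components of $\R^d\setminus K$.
\end{proof}

\begin{rem}
For $d\ge3$ the number of components may differ on different intervals of
$\R\setminus T_f$. The Lipschitz quotient mapping $(x^2+y^2)^{1/2}-|z|$ on
$\R^3$ has one component at positive levels and two at negative levels.
\end{rem}

\section{The number of components in the plane}\label{sec-plane}

We now answer the question of \cite{JLPS} for all uniform quotient mappings.

\begin{theorem}\label{count}
Let $f:\R^2\to\R$ be a uniform quotient mapping. There is an integer
$n=n(f)\ge1$ with $\sin\frac{\pi}{2n}\ge\sigma$ such that:
\begin{itemize}
\item[(a)] if $t\notin T_f$, then $f^{-1}(t)$ has $n$ components, each of which
separates the plane into exactly two components, and
$\#c(\R^2\setminus f^{-1}(t))=n+1$;
\item[(b)] if $t\in T_f$, then $\#c(\R^2\setminus f^{-1}(t))>n+1$, and
$$
\sum_{t\in T_f}\big(\#c(\R^2\setminus f^{-1}(t))-n-1\big)=n-1 .
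$$
In particular, $\card T_f\le n-1$.
\end{itemize}
\end{theorem}

The bound for $n$ is sharp already for the mappings considered in \cite{M}.

We first set up some notation. Fix $t_0>0$ with $T_f\subset(-t_0,t_0)$. By
Lemma~\ref{ascent} we can choose, in each member of $\cU(t_0)\cup\cV(-t_0)$, a
simple polygonal ray along which $|f|\to\infty$. We call the ray {\it positive}
or {\it negative} according to the sign of $f$ on it. For $T\ge t_0$ the map
$\cU(T)\to\cU(t_0)$ is a bijection. It follows that, for every $t$, each member
of $\cU(t)$ contains a tail of some positive ray. Similarly each member of
$\cV(t)$ contains a tail of some negative ray.

Shorten the rays so that they start on the boundary of a large closed disc $D$
and otherwise lie outside $D$. They are disjoint, there are at least two of
them, and they are cyclically ordered. They cut $\R^2\setminus D$ into open
{\it sectors}, each bounded by two consecutive rays and an arc of $\partial D$.
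A sector is a Jordan domain on the sphere $\R^2\cup\{\infty\}$. So its two rays
can be joined through it by arcs lying arbitrarily far from the origin.

\begin{lemma}\label{sector}
Let $\Sigma$ be a sector, $t\in\R$ and $\e>0$. If $x\in\Sigma\cap f^{-1}(t)$
and $|x|$ is large enough, then the component of $x$ in $\{f>t-\e\}$ contains a
tail of a positive ray bounding $\Sigma$, and the component of $x$ in
$\{f<t+\e\}$ contains a tail of a negative ray bounding $\Sigma$.
\end{lemma}

\begin{proof}
We prove the first assertion. Let $Q$ be the union of $D$ and compact initial
pieces of the rays, so long that $f>t-\e$ on the remaining positive tails and
$f<t-\e$ on the remaining negative tails. Fix $r$ with $\Om(r)<\e$, and let
$\gamma$ be an $r$-ascent from $x$. By \eqref{asc} we have $f>t-\e$ on $\gamma$.
Also, if $|x|$ is large, then $\gamma$ misses $Q$, because $f$ is bounded on
$Q$.

Take $T>\max(t,\max_Qf)$, and let $U\in\cU(T)$ contain a tail of $\gamma$. Then
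$\gamma\cup U$ is a connected subset of $\{f>t-\e\}\setminus Q$. It contains
$x\in\Sigma$ and a tail of some ray, and the rays are disjoint from $\Sigma$.
Hence it meets $\partial\Sigma$, and it can do so only on one of the positive
tails.
\end{proof}

A partition of a cyclically ordered set is {\it noncrossing} if there are no
four points in cyclic order with the first and third in one block and the
second and fourth in another. The following fact is standard in the theory of
such partitions, which goes back to Kreweras \cite{Kr}.

\begin{lemma}\label{nc}
Give $2n$ cyclically ordered points alternating signs. A noncrossing partition
of these points, in which the sign is constant on each block, has at least
$n+1$ blocks.
\end{lemma}

\begin{proof}
This is clear for $n=1$. For $n\ge2$ number the points consecutively, and take
a block for which the difference between its largest and smallest elements is
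least. It consists of consecutive points, so it is a singleton. Delete this
point, identify its two neighbors, and merge their blocks. We obtain a
partition of the same kind on $2n-2$ points with fewer blocks, and we conclude
by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{count}]
Suppose that both rays bounding a sector are positive. They lie in different
members of $\cU(t_0)$, so every arc joining them meets $f^{-1}(t_0)$. The sector
therefore contains points of $f^{-1}(t_0)$ arbitrarily far out, and by
Lemma~\ref{sector} it is bounded by a negative ray, a contradiction. Two
negative rays are excluded in the same way. So the signs of the rays alternate,
and we put $n=a(t_0)=b(-t_0)$. Among $2n$ unit vectors in the plane, some two
are at distance at most $2\sin\frac\pi{2n}$. Thus Lemma~\ref{packing} gives
$\sigma\le\sin\frac\pi{2n}$.

Let $t\notin T_f$. Assign to each ray the vertex of $\Gamma_t$ which contains a
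tail of it. Every vertex is assigned to some ray. Choose $\e>0$ so that
$\cU(t)\to\cU(t-\e)$ and $\cV(t)\to\cV(t+\e)$ are bijections. Each sector
contains points $x\in f^{-1}(t)$ arbitrarily far out. By Lemma~\ref{sector} and
the choice of $\e$, the edge of $\Gamma_t$ containing such an $x$ joins the
vertices assigned to the two rays of the sector. Going once around $D$, we get
a closed walk of length $2n$ which visits every vertex of the tree $\Gamma_t$.
It uses each edge at least twice, so $a(t)+b(t)-1\le n$.

The assignment also partitions the rays into $a(t)+b(t)$ blocks. If two rays
are assigned the same vertex, this vertex contains a polygonal line which ends
in tails of both rays. By the Jordan curve theorem on the sphere, the line
separates the tails of any two rays which alternate with them in the cyclic
order. Hence the partition is noncrossing, and $a(t)+b(t)\ge n+1$ by
Lemma~\ref{nc}. So $a+b=n+1$ outside $T_f$, and (a) follows from
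Theorem~\ref{tree}.

For (b) we note that $a(t)=a(t+)$ for every $t$. Indeed, let $a$ be constant on
$(t,s]$. Two members of $\cU(s)$ lying in the same member of $\cU(t)$ are joined
by a compact path in $\{f>t\}$. This path lies in $\{f>s'\}$ for some
$s'\in(t,s)$, so the two members coincide. Similarly $b(t)=b(t-)$. Since
$a(t-)+b(t-)=n+1$, we get
$$
\#c(\R^2\setminus f^{-1}(t))-n-1=a(t+)-a(t-).
$$
If the right side is zero, then also $b(t+)=b(t-)$, and $t\notin T_f$. Finally,
the jumps of $a$ add up to $a(t_0)-a(-t_0)=n-1$.
\end{proof}

\section{Local connectedness in all dimensions}\label{sec-lc}

In this section $(\om,\Om)$ is an admissible pair satisfying \eqref{O}, and
$f:\R^d\to\R$ satisfies \eqref{uq} for $r\le r_0$. Define $\kappa$ on
$(0,\infty)$ by
\begin{equation}\label{kappa}
\kappa(\Om(r))=\om(r)/r .
\end{equation}
This function is positive, continuous and nondecreasing, and \eqref{O} says
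that $1/\kappa$ is integrable at $0$. The next lemma is the only place where we
use this. It takes over the role played in \cite{JLPS,R} by the lifting of
Lipschitz curves \cite[Lemma~4.4]{BJLPS}.

\begin{lemma}\label{climb}
There is an increasing homeomorphism $\eta$ of $[0,\infty)$, depending only on
$\om$, $\Om$ and $r_0$, with the following property. Whenever $f(x)>t$, there
is an unbounded path in $\{f>t\}$, starting at $x$, whose points $y$ satisfy
$$
f(y)\ge t+\eta(|y-x|).
$$
\end{lemma}

\begin{proof}
Put $\kappa_0(u)=\kappa(\min(u,\Om(r_0)))$ and
$\lambda(s)=3\int_0^s du/\kappa_0(u)$, and let $\eta=\lambda^{-1}$. Start with
$x_0=x$. Given $x_j$, put
$$
u_j=f(x_j)-t,\qquad r_j=\min\big(r_0,\Om^{-1}(u_j/2)\big),
$$
and choose $x_{j+1}$ with $|x_{j+1}-x_j|\le r_j$ and $u_{j+1}=u_j+\om(r_j)$.
The increments $\om(r_j)$ do not decrease, so $u_j\to\infty$ and the polygonal
path through the points $x_j$ is unbounded. Since
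$\om(r_j)\le\Om(r_j)\le u_j/2$, we have $u_{j+1}/3\le u_j/2$. Therefore
$$
r_j=\frac{u_{j+1}-u_j}{\kappa_0(u_j/2)}
\le\int_{u_j}^{u_{j+1}}\frac{du}{\kappa_0(u/3)} .
$$
If $y\in[x_j,x_{j+1}]$, then $f(y)-t\ge u_j/2\ge u_{j+1}/3>0$, and
$$
|y-x|\le r_0'+\dots+r_j'\le\int_0^{u_{j+1}}\frac{du}{\kappa_0(u/3)}
=\lambda(u_{j+1}/3)\le\lambda(f(y)-t),
$$
where $r_i'=|x_{i+1}-x_i|$. (In the definitions of $\kappa_0$ and of the step
lengths, $r_0$ always means the constant fixed at the start of the section.)
\end{proof}

\begin{theorem}\label{lc}
For every $r>0$ there is a number $N$, depending only on $r$, $d$, $\om$, $\Om$
and $r_0$, such that for all $z\in\R^d$ and $t\in\R$:
\begin{itemize}
\item[(a)] at most $N$ components of $B(z,3r)\setminus f^{-1}(t)$ meet $B(z,r)$;
\item[(b)] at most $N^2$ components of $B(z,3r)\cap f^{-1}(t)$ meet $B(z,r)$.
\end{itemize}
Every level set of $f$ is locally connected.
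\end{theorem}

\begin{proof}
Let $G=B(z,3r)$ and $\delta=\min(r,r_0,\Om^{-1}(\eta(r)))$. Suppose that a
component $U$ of $G\cap\{f>t\}$ contains a point $x\in B(z,r)$. Follow the path
of Lemma~\ref{climb} until it is first at distance $r$ from $x$. We reach a
point $y\in U\cap B(z,2r)$ with $f(y)\ge t+\eta(r)$, and then
$B(y,\delta)\subset U$ by \eqref{uq}. The same argument applies to $\{f<t\}$.
Comparing volumes gives (a) with $N=(3r/\delta)^d$.

By (a), each point of $B(z,r)\cap f^{-1}(t)$ lies in $\ov U\cap\ov V$ for two of
these components, $U\subset\{f>t\}$ and $V\subset\{f<t\}$. By Lemma~\ref{PB},
$G\cap\ov U\cap\ov V$ lies in a single component of $G\cap f^{-1}(t)$. This
proves (b).

Let $f(z)=t$. The components of $G\cap f^{-1}(t)$ are closed in $G$, so by (b)
the one containing $z$ is a neighborhood of $z$ in $f^{-1}(t)$. Thus every point
of $f^{-1}(t)$ has arbitrarily small connected neighborhoods in $f^{-1}(t)$.
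\end{proof}

\section{The form of uniform quotient mappings from $\R^2$ to $\R$}
\label{sec-main}

We can now state the main theorem in full.

\begin{theorem}\label{main}
For an admissible pair $(\om,\Om)$ the following are equivalent.
\begin{itemize}
\item[(1)] $\displaystyle\int_0^1\frac{r}{\om(r)}\,d\Om(r)<\infty$.
\item[(2)] Every $f:\R^2\to\R$ of type $(\om,\Om)$ equals $\re P\circ h$ for
some complex polynomial $P$ and some homeomorphism $h:\R^2\to\C$.
\item[(3)] Every $f:\R^2\to\R$ of type $(\om,\Om)$ has properties {\rm(a)--(c)}
of Theorem~\ref{old}.
\item[(4)] For every $d\ge2$, all level sets of every $f:\R^d\to\R$ of type
$(\om,\Om)$ are locally connected.
\item[(5)] The assertion in {\rm(4)} holds for some $d\ge3$.
\end{itemize}
In {\rm(2)} we have $\deg P=n(f)$ and $T_f=\{\re P(\zeta):P'(\zeta)=0\}$.
\end{theorem}

\begin{cor}\label{classif}
A function $f:\R^2\to\R$ becomes a Lipschitz quotient mapping after composition
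with some homeomorphism of the plane if and only if $f=\re P\circ h$ for a
nonconstant polynomial $P$ and a homeomorphism $h$.
\end{cor}

\begin{proof}
One direction follows from Theorem~\ref{main}. For the other we use the fact
that for each nonconstant $P$ there is a homeomorphism $g$ such that
$P\circ g:\C\to\C$ is a Lipschitz quotient mapping. This was stated in
\cite{JLPS} and proved by Hutchins and Maleva \cite[Proposition~1.3]{HM}. Then
$\re P\circ g$ is a Lipschitz quotient mapping as well.
\end{proof}

\begin{rem}
It is classical that functions and families of curves which are locally modelled
on harmonic functions have global harmonic models; see Kaplan \cite{Ka}, Boothby
\cite{Bo} and T\^oki \cite{To}. A criterion for equivalence to a linear function
is given in \cite{SS}. Local structure alone does not yield a polynomial, as
Example~\ref{ex1} shows. For that we need a conjugate function $v$ which makes
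$f+iv$ proper. Our use of closed orders to construct it follows the construction
of time functions on spacetimes in \cite{Mi}.
\end{rem}

The proof of Theorem~\ref{main} is given at the end of the section, after a
series of lemmas. It uses three known theorems. The level sets of a function $u$
are {\it equi-locally connected at $z$} if every neighborhood $G$ of $z$ contains
a neighborhood $G'$ of $z$ such that any two points of $G'$ lying on the same
level set of $u$ belong to a connected subset of that level set contained in $G$.

\begin{theorem}[T\^oki \cite{To}]\label{toki}
Let $u:\R^2\to\R$ be continuous and open, with level sets equi-locally connected
at all but finitely many points. Then $u$ is pseudo-harmonic: near every point of
the plane it is a nonconstant harmonic function composed with a homeomorphism.
\end{theorem}

A partial order $\preceq$ on a space $X$ is {\it closed} if it is a closed subset
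of $X\times X$. A real function $w$ is {\it isotone} if $x\preceq y$ implies
$w(x)\le w(y)$.

\begin{theorem}\label{order}
Let $X$ be a Hausdorff space with a closed partial order.
\begin{itemize}
\item[(a)] {\rm(Nachbin \cite[Chapter~I]{N})} If $X$ is compact, then every
continuous isotone function from a closed subset of $X$ to $[-1,1]$ has a
continuous isotone extension from $X$ to $[-1,1]$.
\item[(b)] {\rm(Levin \cite{L}; see also \cite[Theorem~3]{Mi})} If $X$ is locally
compact and second countable, then there is a continuous $w:X\to[-1,1]$ with
$w(x)<w(y)$ whenever $x\preceq y$ and $x\ne y$.
\end{itemize}
\end{theorem}

\begin{theorem}[Sto\"\i low \cite{St}, with the uniformization theorem]
\label{stoilow}
A continuous open mapping $F:\R^2\to\C$ with discrete fibers equals $P\circ h$,
where $h$ is a homeomorphism of $\R^2$ onto $\C$ or onto the unit disc, and $P$
is holomorphic.
\end{theorem}

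Until the proof of Theorem~\ref{main} we assume \eqref{O} and fix
$f:\R^2\to\R$ of type $(\om,\Om)$. Since $f$ is open, it has no local extrema.
Hence
\begin{equation}\label{min}
\text{if $f\ge t$ on a Jordan curve, then $f>t$ inside the curve.}
\end{equation}
Together with its mirror version, this shows that no level set contains a Jordan
curve.

\begin{defn}
A point $z$ with $f(z)=t$ is {\it singular} if, for some open disc $G$ centered
at $z$, it lies in the closures of two components of $G\cap\{f>t\}$ or in the
closures of two components of $G\cap\{f<t\}$.
\end{defn}

\begin{lemma}\label{sing}
There are only finitely many singular points.
\end{lemma}

\begin{proof}
Let $G$ be the plane or an open disc centered at $z$, and let $U$ be a component
of $G\cap\{f>t\}$ with $z\in\partial U$. We first show that some arc starts at
$z$ and otherwise lies in $U$. Take discs $G_j=B(z,3^{-j}r)\subset G$. By
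Theorem~\ref{lc}(a), only finitely many components of $G_j\cap\{f>t\}$ meet
$G_{j+1}$. So we can successively choose components $U_j$ of $G_j\cap\{f>t\}$
with $z\in\ov{U_j}$ and $U\supset U_1\supset U_2\supset\cdots$. Pick
$p_j\in U_j$ and join $p_j$ to $p_{j+1}$ in $U_j$. Together with $z$ these paths
form a path, which contains the required arc.

Now let $z$ be singular, say in the closures of components $U\ne U'$ of
$G\cap\{f>t\}$. Take arcs $\alpha,\alpha'$ leading from $z$ into $U,U'$. Suppose
that $U$ and $U'$ lie in the same member of $\cU(t)$. Joining $\alpha$ to
$\alpha'$ in this member, we obtain a Jordan curve $J\subset\{f>t\}\cup\{z\}$
which contains initial pieces of both arcs. Let $\Delta$ be its inside. By
\eqref{min}, $f>t$ on $\ov\Delta\setminus\{z\}$. By the Schoenflies theorem,
$\ov\Delta\setminus\{z\}$ contains an arc from $\alpha$ to $\alpha'$ which lies
in $G$. This contradicts $U\ne U'$.

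So $z$ is a common boundary point of two members $W\ne W'$ of $\cU(t)$, and
$t\in T_f$ by Theorem~\ref{tree}. If $W$ and $W'$ had a second common boundary
point $z'$, then arcs from $z$ to $z'$ through $W$ and through $W'$ would bound
a Jordan domain $\Delta$. By \eqref{min}, $\ov\Delta\setminus\{z,z'\}$ would be
a connected subset of $\{f>t\}$ meeting both $W$ and $W'$, which is impossible.
Thus $z$ is determined by $t$, $W$ and $W'$, for which there are finitely many
choices.
\end{proof}

\begin{lemma}\label{equi}
The level sets of $f$ are equi-locally connected at every point which is not
singular.
\end{lemma}

\begin{proof}
Let $z$ be such a point, $t=f(z)$ and $G=B(z,3r)$. Let $U$ be the only component
of $G\cap\{f>t\}$ with $z\in\ov U$. By Theorem~\ref{lc}(a) there is
$\rho\in(0,r/2)$ with $\ov{B(z,2\rho)}\cap\{f>t\}\subset U$. The compact set
$\ov{B(z,2\rho)}\cap\{f\ge t+\eta(\rho)/2\}$ is then contained in a compact
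connected set $E\subset U$. Choose
$$
0<\delta<\min\big(\rho,\ \eta(\rho)/2,\ \min\nolimits_Ef-t\big).
$$

Let $|s-t|<\delta$ and $x\in B(z,\delta)\cap\{f>s\}$. Follow the path of
Lemma~\ref{climb} for the level $s$ until it is first at distance $\rho$ from
$x$. It stays in $B(z,2\rho)\cap\{f>s\}$ and ends in $E$, and
$E\subset G\cap\{f>s\}$. Hence $B(z,\delta)\cap\{f>s\}$ lies in one component
$U_s$ of $G\cap\{f>s\}$. After decreasing $\delta$, we also have that
$B(z,\delta)\cap\{f<s\}$ lies in one component $V_s$ of $G\cap\{f<s\}$.

Therefore $B(z,\delta)\cap f^{-1}(s)\subset\ov{U_s}\cap\ov{V_s}$. By
Lemma~\ref{PB}, the neighborhood $G'=B(z,\delta)\cap\{|f-t|<\delta\}$ has the
required property.
\end{proof}

By Theorem~\ref{toki} and the local form of holomorphic functions, every point
$z$ is now the center of a {\it chart}. By this we mean an orientation preserving
homeomorphism $\varphi$ of a compact neighborhood of $z$ onto a closed disc about
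$\varphi(z)=0$ in $\C$, such that
$$
f=f(z)+\re\varphi^k
$$
for some integer $k\ge1$, the {\it exponent}. (If $\varphi$ reverses orientation,
replace it by $\ov\varphi$.) If $k\ge2$, then $z$ is singular. Thus the level
sets are locally finite graphs without cycles, and they are $1$-manifolds away
from the singular points.

In a chart of exponent $1$ we direct the level curves so that $\im\varphi$
increases. The transition between two such charts has the form
$(x,y)\mapsto(x+c,\psi(x,y))$ and preserves orientation, so $\psi$ increases in
$y$. Hence the direction is well defined. In a chart of any exponent it is the
direction in which $\im\varphi^k$ increases, since away from the center
$\varphi^k$ is locally a chart of exponent $1$, up to an additive constant.

Call an oriented arc in a level set {\it directed} if it follows this direction
at all nonsingular points. Write $x\preceq y$ if $x=y$ or if there is a directed
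arc from $x$ to $y$. In a graph without cycles, two arcs with a common end point
either meet only there or overlap next to it. A directed arc ending at $y$ cannot
overlap in this way with a directed arc starting at $y$. So their union is a
directed arc, and $\preceq$ is a partial order on $\R^2$.

\begin{lemma}\label{hull}
For every disc $D=\ov{B(0,r)}$ there is $R>r$ such that each arc which lies in a
level set and has both end points in $D$ is contained in $B(0,R)$.
\end{lemma}

\begin{proof}
Choose $R>r+1$ with $\eta(R-r-1)>2\max_D|f|$. Suppose that such an arc, at level
$t$, contains a point $x$ with $|x|\ge R$. Let $\alpha$ be the subarc through $x$
which meets $D$ exactly in its end points. Together with the chord joining these
points, $\alpha$ bounds a Jordan domain. This domain contains a point $x'$ with
$|x'-x|<1$ and $f(x')\ne t$, say $f(x')>t$. The path from $x'$ given by
Lemma~\ref{climb} is unbounded and misses $\alpha$, so it meets the chord at some
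$y\in D$. Then $f(y)-t\ge\eta(R-r-1)>2\max_D|f|$. This is impossible, as
$t\in f(D)$.
\end{proof}

\begin{lemma}\label{closed}
The order $\preceq$ is closed.
\end{lemma}

\begin{proof}
Let $D$ and $R$ be as in Lemma~\ref{hull}. Cover $\ov{B(0,R)}$ by finitely many
domains $W_i$ of charts with exponents $k_i$. Let $A_i$ be the set of pairs
$(x,y)\in W_i\times W_i$ such that $x=y$ or some directed arc in $W_i$ leads from
$x$ to $y$. In the chart, the directed arcs are exactly the lifts of upward
vertical segments under $\zeta\mapsto\zeta^{k_i}$. A lift of a segment of length
$\ell$ has length at most $2\ell^{1/k_i}$. So the lifts of affinely parametrized
segments are equicontinuous, and $A_i$ is compact by the Arzel\`a--Ascoli
theorem.

A level set meets $W_i$ in at most $k_i$ components, each an arc, a star or a
point. As the level set has no cycles, an arc in it meets each of these
components in a connected set. Hence a directed arc in $B(0,R)$ can be cut into
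at most $\sum k_i$ subarcs, each lying in some $W_i$. By Lemma~\ref{hull}, the
relation $\preceq$ therefore agrees on $D\times D$ with the union of all
compositions of at most $\sum k_i$ of the relations $A_i$. This is a finite union
of compact sets, and $D$ was arbitrary.
\end{proof}

\begin{prop}\label{conj}
There is a continuous $v:\R^2\to\R$ which increases strictly along every directed
arc and satisfies $|f(x)|+|v(x)|\to\infty$ as $|x|\to\infty$.
\end{prop}

\begin{proof}
Let $w_0$ be given by Theorem~\ref{order}(b). For $j\ge1$ let $D_j=\ov{B(0,j)}$,
and let $R_j$ be the radius from Lemma~\ref{hull}. Put
\begin{align*}
E_j^+&=\{x:|x|=R_j,\ p\preceq x\text{ for some }p\in D_j\},\\
E_j^-&=\{x:|x|=R_j,\ x\preceq p\text{ for some }p\in D_j\}.
\end{align*}
These sets are compact by Lemma~\ref{closed}. By Lemma~\ref{hull} there is no
chain $p\preceq x\preceq p'$ with $p,p'\in D_j$ and $|x|=R_j$. Therefore $E_j^+$
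and $E_j^-$ are disjoint, and the function equal to $0$ on $D_j$ and to $\pm1$ on
$E_j^\pm$ is isotone. Apply Theorem~\ref{order}(a) successively on the discs of
radii $R_j,R_j+1,\dots$. We obtain a continuous isotone extension
$w_j:\R^2\to[-1,1]$. The sum
$$
v=w_0+w_1+w_2+\cdots
$$
is locally finite. So $v$ is continuous, and it increases strictly along directed
arcs.

Fix $T>0$. We must show that $|v(x)|\to\infty$ as $|x|\to\infty$ in
$\{|f|\le T\}$. Choose $m$ so that $D_m$ contains all singular points and meets
every member of $\cU(T)\cup\cV(-T)$. For $|t|\le T$ it then meets every component
of $\R^2\setminus f^{-1}(t)$. It also meets every component $K$ of $f^{-1}(t)$.
Otherwise $K$ would be a closed subset of the plane homeomorphic to a line, and
the side of $K$ not containing $D_m$ would contain a component of
$\R^2\setminus f^{-1}(t)$.

Thus each $x\notin D_m$ with $|f(x)|\le T$ is joined to some $p\in D_m$ by an arc
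in its level set which meets $D_m$ only at $p$. This arc has no singular point in
its interior, so $p\preceq x$ or $x\preceq p$. Suppose that $p\preceq x$ and
$j\ge m$. Then $w_j(x)\ge w_j(p)=0$. If moreover $R_j\le|x|$, then the arc passes
through $E_j^+$, and $w_j(x)=1$. Hence
$$
v(x)\ge\card\{j\ge m:R_j\le|x|\}-m .
$$
If $x\preceq p$, the same bound holds for $-v(x)$. The right side tends to
infinity with $|x|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
$(1)\Rightarrow(2)$. Let $F=f+iv$, with $v$ from Proposition~\ref{conj}. Then $F$
is proper. We check that it is discrete and open; compare \cite{P}. In a chart
centered at $z$, every other point on the level of $z$ is comparable with $z$. So
$z$ is isolated in its fiber. In a chart of exponent $1$ any two points on the
same level are comparable, so $F$ is injective there. By invariance of domain,
$F$ is open off the finite singular set.

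Let $z$ be singular. Take a closed disc $D$ about $z$ which contains no other
singular point and no other point of the fiber of $z$. Take an open disc $\Delta$
about $F(z)$ disjoint from $F(\partial D)$. The part of $F(D)$ in the connected
set $\Delta\setminus\{F(z)\}$ is nonempty, relatively closed and open. Hence
$F(D)\supset\Delta$, and $F$ is open at $z$ as well.

By Theorem~\ref{stoilow}, $F=P\circ h$ with $P$ holomorphic and proper. Suppose
that the domain of $P$ is the unit disc, and let $Q$ be a polynomial with the
same finitely many zeros as $P$, counted with multiplicity. Then $Q/P$ is a
nonzero holomorphic function tending to $0$ at the unit circle, which is
impossible. So $P$ is a proper entire function, that is, a nonconstant
polynomial, and $f=\re P\circ h$.

$(2)\Rightarrow(3)$ and the last assertion. Let $k=\deg P$. Near infinity there
is a conformal coordinate $\xi$ with $P=\xi^k$. So each level set of $\re P$ is a
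finite graph without cycles and with $2k$ ends. It has no end points, and it
branches exactly at the zeros of $P'$ which it contains. Each of its components
therefore has at least two ends, with equality exactly when it contains no zero
of $P'$, in which case it is a line. Euler's formula on the sphere gives
$$
\#c(\R^2\setminus f^{-1}(t))=2k+1-\#c(f^{-1}(t)).
$$
Also $\#c(f^{-1}(t))\le k$, with strict inequality exactly when $t$ is the real
part of a critical value of $P$. Comparison with Theorem~\ref{count} shows that
$k=n(f)$ and identifies $T_f$.

It remains to check that the ends move apart. Fix $\ell>0$. By uniform continuity
there is $C$ such that $|f-t|\le C$ on every segment of length at most $\ell$
which meets $f^{-1}(t)$. For large $\rho$, the part of $\{|\re P-t|\le C\}$ where
$|\xi|>\rho$ has $2k$ components, each containing one end of $\{\re P=t\}$. If
the segment is far enough from the origin, $h$ maps it into one of these
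components. So it cannot join two different ends.

Finally, $(1)\Rightarrow(4)$ is Theorem~\ref{lc} and $(4)\Rightarrow(5)$ is
trivial. The implications $(3)\Rightarrow(1)$ and $(5)\Rightarrow(1)$ follow from
Examples~\ref{ex1} and~\ref{ex2} below.
\end{proof}

\section{Examples}\label{sec-ex}

For the first two examples, fix an admissible pair for which \eqref{O} fails.
Only small distances matter, so we may assume that $\Om$ is affine on
$[1,\infty)$, with slope $m>0$. Put $\Phi(y)=\operatorname{sign}(y)\,\Om(|y|)$.
By concavity,
$$
mr\le\Om(r)\le2\Om(r/2),\qquad
m|y-y'|\le|\Phi(y)-\Phi(y')|\le2\Om(|y-y'|).
$$
We use $Y=\Phi(y)$ as a coordinate. Changing $Y$ by $\Delta$ changes $y$ by at
most $|\Delta|/m$.

Let $\kappa$ be as in \eqref{kappa}. Now $1/\kappa$ is not integrable at $0$, so
$$
u\mapsto\int_1^u\frac{ds}{\min(m,100\,\kappa(100s))}
$$
maps $(0,\infty)$ onto $\R$. Let $H:\R\to(0,\infty)$ be the inverse function.
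Then $0<H'\le m$, and $H(x)\to0$ as $x\to-\infty$. Non-integrability also forces
$\om(r)/r\to0$ as $r\to0$. Choose $r_0\le1$ with $100\,\om(r)\le mr$ for
$r\le r_0$. Since $H'=\min(m,100\,\kappa(100H))$, for $r\le r_0$ and $s\ge0$ we
have
\begin{equation}\label{H}
\Om(r)\le100H(x)\quad\Longrightarrow\quad
H(x+s)-H(x)\ge100\,s\,\frac{\om(r)}r .
\end{equation}

To verify the left inclusion in \eqref{uq} for a continuous function, it is
enough to increase its value by at least $\om(r)$, and to decrease it by at least
$\om(r)$, by moves of length at most $r$.

\begin{example}\label{ex1}
There is a mapping $f:\R^2\to\R$ of type $(\om,\Om)$ whose zero set consists of
three disjoint lines, while every other level set consists of two. Thus the
number of ends is not constant, and the exceptional level has more than $n(f)=2$
components.
\end{example}

\begin{proof}[Construction]
The level sets will be arranged like those of Broughton's polynomial $x(xy-1)$.
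Let $f=g/4$, where
$$
g(x,y)=\max\big(Y-2H(x),\ \min(-Y,\ Y+2H(x))\big).
$$
So $g=-Y$ for $|Y|\le H(x)$, and $g=Y\mp2H(x)$ for $\pm Y\ge H(x)$. The zero set
consists of the curves $Y=0$ and $Y=\pm2H(x)$. For $t>0$, the set $\{g=t\}$
consists of the curve $Y=t+2H(x)$ and of one more line. The latter is formed by
the parts of $Y=-t$ and $Y=t-2H(x)$ on which $H(x)\ge t$. Negative levels are
symmetric, since $g$ is odd in $y$.

Each of the three functions in the definition of $g$ has modulus of continuity
$4\Om$, and hence so does $g$. Let $r\le r_0$ and $\Delta=4\om(r)$. By oddness it
is enough to increase $g$ by $\Delta$. Note that $\Delta/m\le r/2$.

{\it Case 1: $\Om(r)\le100H(x)$.} If $g=Y-2H(x)$, increase $Y$ by $\Delta$.
Otherwise increase $x$ by $r/2$ and decrease $Y$ by $\Delta$. By \eqref{H}, both
$-Y$ and $Y+2H$ then increase by at least $\Delta$.

{\it Case 2: $\Om(r)>100H(x)$.} Increase $y$ by $r$. If the interval
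$[\Phi(y),\Phi(y+r)]$ misses $[-H(x),H(x)]$, then $g$ increases by at least $mr$.
Otherwise this interval contains a number of absolute value at most $H(x)$, and
one of absolute value at least $\Om(r/2)$. As $|g-Y|\le2H(x)$, the increase of
$g$ is at least
$$
\Om(r/2)-5H(x)\ge\Om(r)/4\ge mr/4\ge\Delta .\qedhere
$$
\end{proof}

\begin{example}\label{ex2}
For every $d\ge3$ there is a mapping $f:\R^d\to\R$ of type $(\om,\Om)$ whose zero
set is not locally connected.
\end{example}

\begin{proof}[Construction]
Composing with an orthogonal projection, we may assume $d=3$. We shall attach to
the half-space $y<0$ a sequence of thin tubes which accumulate on its boundary.
For $k\ge1$ let $I_k=(2^{-k},2^{1-k})$, with midpoint $z_k$ and half-length
$\ell_k$. Let $H_k$ be a translate of $H$ with $3H_k(1)\le\Om(\ell_k)$. It still
satisfies \eqref{H}. Put
\begin{align*}
p_k(x)&=2H_k(x)-3m\max(x-1,0),\\
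g_k(x,y,z)&=2|Y-p_k(x)|-H_k(x)+\Om(|z-z_k|),
\end{align*}
and let $g=\min(Y,\inf_kg_k)$ and $f=g/12$. The function $p_k$ is
$3m$-Lipschitz. So each $g_k$, and hence $g$, has modulus of continuity $12\Om$.
We have
\begin{equation}\label{gk}
g_k-Y\ge|Y-p_k|+\Om(|z-z_k|)-(p_k+H_k),
\end{equation}
and $p_k+H_k\le3H_k(1)\le\Om(\ell_k)$. Thus $g_k\ge Y$ for $z\notin I_k$. It
follows that $g=\min(Y,g_k)$ for $z\in I_k$, and that $g=Y$ if $z$ lies in no
$I_k$. Let $r\le r_0$ and $\Delta=12\om(r)$, so that $\Delta\le mr/6$.

{\it Step 1: $g$ can be increased by $\Delta$.} Increase $Y$ by $\Delta$. If
$z\in I_k$, also move $z$ away from $z_k$ by $r/2$, stopping earlier if an end
point of $I_k$ is reached. If the new $z$ lies in none of the intervals, the new
value of $g$ is $Y+\Delta$. Otherwise $g_k$ has increased by at least
$mr/2-2\Delta\ge\Delta$, and $Y$ by $\Delta$.

{\it Step 2: $g$ can be decreased by $\Delta$.} If $g=Y$, decrease $Y$ by
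$\Delta$. Now let $g=g_k<Y$. If $\Om(r)\le100H_k(x)$, increase $x$ by $r/4$ and
keep $Y-p_k(x)$ fixed. This moves $y$ by at most $3r/4$, and by \eqref{H} it
decreases $g_k$ by at least $25\om(r)$. If $\Om(r)>100H_k(x)$, then \eqref{gk}
gives
$$Y<2p_k+H_k\le5H_k<\Om(r/2),$$
so $y<r/2$. Hence $g(x,y-r,z)\le-\Om(r/2)$, whereas
$g(x,y,z)\ge-H_k(x)\ge-\Om(r)/100$. The difference is at least
$\Om(r)/4\ge\Delta$.

{\it Step 3: the zero set is not locally connected at the origin.} Work in the
half-space $x<1$, where $p_k=2H_k$. Let $Z_k$ be the zero set of $g_k$ there. It
is relatively closed. On $Z_k$ we have $Y\ge3H_k(x)/2>0$ and
$\Om(|z-z_k|)\le H_k(x)<\Om(\ell_k)$. So $Z_k$ is exactly the part of $g^{-1}(0)$
in the open set $\{x<1,\ y>0,\ z\in I_k\}$. Thus $Z_k$ is open and closed in
$g^{-1}(0)\cap\{x<1\}$. It contains the point
$(0,\Phi^{-1}(5H_k(0)/2),z_k)$. These points tend to the origin, which belongs to
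$g^{-1}(0)$ but to no $Z_k$. Hence no neighborhood of the origin in
$g^{-1}(0)\cap\{x<1\}$ is connected.
\end{proof}

Our last example has a zero set of the same kind as the example in
\cite[Section~6]{R}. For Lipschitz mappings it lowers the exponent $3$ obtained
there to $2$, which is optimal by Theorem~\ref{lc}.

\begin{example}\label{ex3}
For each $0<p\le1$ there are $c,C>0$ and a mapping $f:\R^2\to\R$ of type
$(cr^{1+p},Cr^p)$ whose zero set is not locally connected.
\end{example}

\begin{proof}[Construction]
Let $\mu(x)=\min(|x|,1)$ and $\chi(y)=\max(-1,\min(y,1))$, and put
$$
f(x,y)=y-\chi(y)+\mu(x)^p\big(\chi(y)-2\sin\log\mu(x)\big),
$$
where the last term is $0$ for $x=0$. This function is $1$-Lipschitz in $y$. It
is uniformly $p$-H\"older in $x$, since $|\partial f/\partial x|\le5|x|^{p-1}$.
In the strip $|y|<1$, its zero set consists of the segment $x=0$ and of the arcs
of the graph $y=2\sin\log\mu(x)$, which accumulate on this segment. So the zero
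set is not locally connected.

Define $\delta\in(0,1/2)$ by $4\delta^p=(e^{-2\pi}/2)^p$, and let $r\le1$. If
$\mu(x)\ge\delta r$, then
$$\pm\big(f(x,y\pm r)-f(x,y)\big)\ge\mu(x)^pr\ge\delta^pr^{1+p}.$$
Otherwise $|x|<\delta r$. Choose $x_\pm\in[e^{-2\pi}r/2,\,r/2]$ with
$\sin\log x_\pm=\mp1$. Then $|x_\pm-x|<r$ and
$$
\pm\big(f(x_\pm,y)-f(x,y)\big)\ge x_\pm^p-3|x|^p\ge\delta^pr^p\ge\delta^pr^{1+p}.
$$
Thus we can take $c=\delta^p$.
\end{proof}

\end{document}
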